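\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{leftmargin=*, label=(\roman*)}
\numberwithin{equation}{section}

\DeclareMathOperator*{\Glimsup}{\Gamma\text{-}\limsup}
\DeclareMathOperator*{\Gliminf}{\Gamma\text{-}\liminf}
\DeclareMathOperator{\id}{id}
\def\Cb{{\rm C}_{\rm b}}
\def\Ub{{\rm U}_{\rm b}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\LL{\mathcal{L}}
\def\DD{\mathcal{D}}
\def\FF{\mathcal{F}}
\def\AG{A_\Gamma}
\def\epsilon{\varepsilon}
\def\phi{\varphi}

\begin{document}

\title[Monotone semigroups without convexity]
{Monotone semigroups without convexity: uniqueness, approximation and generation}
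\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 We develop a generator theory for monotone quasi-contractive semigroups on spaces of
 continuous functions which requires neither convexity nor locality nor smooth test functions.
 On a Polish state space, and under a Lipschitz condition for the mixed topology, we show that
 the upper $\Gamma$-generator determines the semigroup, that the Lipschitz set is dense, and
 that a monotone scheme converges to the semigroup if and only if its discrete generators
 converge to the $\Gamma$-generators. On a compact state space, we prove a Hille--Yosida
 theorem. The semigroups correspond bijectively to maximal operators satisfying a maximum
 principle and a range condition which retains only the sign of the resolvent equation.
 In particular, the orbits of every such semigroup are the unique viscosity solutions of
 its Cauchy problem. Examples show that uniqueness fails for the classical generator and
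 for semigroups which are not quasi-contractive.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article asks how much of the theory of infinitesimal generators survives for
nonlinear semigroups which preserve the order of continuous functions. The linear theory rests
on four facts: the generator determines the semigroup, it is densely defined, convergence of
semigroups is equivalent to convergence of generators, and generators are characterized by
dissipativity and a range condition, see Ethier and Kurtz~\cite[Chapter~1]{EK}.
K\=omura~\cite{Komura} found the generator of an arbitrary nonlinear contraction semigroup on
a Hilbert space, and Baillon~\cite{Baillon} and Reich~\cite{Reich} did so in reflexive spaces
with a sufficiently smooth norm. For the supremum norm, the theorems of Crandall and
Liggett~\cite{CL} and Br\'ezis and Pazy~\cite{BP} give sufficient conditions in terms of a
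resolvent. The way back from the semigroup to a resolvent, however, is already problematic in
finite dimensions, see Crandall and Liggett~\cite{CL2}.

Viscosity solutions replace the geometry of the norm by the order. Alvarez et al.~\cite{AGLM}
and Biton~\cite{Biton} show that the orbits of a monotone semigroup solve a second-order PDE,
provided that the semigroup is local and regular on smooth functions. We refer to Fuchs and
Nendel~\cite{FN} for a recent abstract result of this kind. Whether the equation determines the
semigroup then depends on a comparison principle which has to be proved separately.
The convergence theorems of Barles and Souganidis~\cite{BS}, Feng and Kurtz~\cite{FK} and
Kraaij~\cite{Kraaij} also take comparison as a hypothesis.

Blessing, Denk, Kupper and Nendel~\cite{BDKN} proposed an intrinsic approach. They define the
upper $\Gamma$-generator
\[ \AG^+f:=\Glimsup_{h\downarrow 0}\frac{S(h)f-f}{h} \]
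on the set $\LL_S^+$ of functions whose difference quotients are bounded above. For
\emph{convex} monotone semigroups, they prove that it determines the orbits starting in the
domain of the classical generator. They deduce Chernoff approximations, which Blessing, Kupper
and Nendel~\cite{BKN} extend to a stability theorem. Convexity enters these arguments through
dual representations and Jensen's inequality. It excludes differential games, nonconvex
Hamilton--Jacobi equations and curvature flows. We show that all four facts of the linear
theory have counterparts for the $\Gamma$-generator without any convexity.

Our first main result is that two monotone semigroups are ordered if and only if their upper
$\Gamma$-generators are ordered, see Theorem~\ref{thm:unique}. There is no restriction on the
initial value. The key step is to approximate an arbitrary orbit by a strict supersolution
which is a finite minimum of functions $\phi_j(x)+q_j(t)$ with $\phi_j\in\LL_S^+$.
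Second, we prove that the initial values of Lipschitz continuous orbits are dense, see
Theorem~\ref{thm:dense}. For want of a resolvent, we construct them from fixed point problems
for the midpoint of the running maximum and the running minimum of an orbit.
Third, we show that a Chernoff-type scheme converges to a given semigroup if and only if the
limit of its discrete generators extends the upper and the lower $\Gamma$-generator, see
Theorem~\ref{thm:cher}. These three results hold on Polish spaces in the mixed topology.

The fourth main result is a generation theorem on compact spaces, see Theorem~\ref{thm:HY}.
It covers the space of bounded uniformly continuous functions on any metric space.
For a constant $c$, the resolvent equation $Au-c=(u-f)/\lambda$ implies that $Au-c$ and $u-f$
have the same sign. We show that an approximate version of this sign condition, together with a
maximum principle, suffices to generate a monotone semigroup, and that the $\Gamma$-generators
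of every monotone semigroup satisfy both. Consequently, in the setting of Theorem~\ref{thm:HY},
the comparison principle needs no structural hypothesis once the test functions are taken from
the one-sided Lipschitz sets. We also obtain a necessary and sufficient condition for the
convergence of a scheme whose limit is not known in advance, see Corollary~\ref{cor:scheme}.

Several of our tools are borrowed. Inf-convolutions are standard in viscosity theory,
see~\cite{CIL}, and finite expansions in quadratic functions are used in max-plus methods, see
Fleming and McEneaney~\cite{FM}. The solution concept in Section~\ref{sec:gen} is an order
theoretic version of the integral solutions of B\'enilan~\cite{Benilan}, whose uniqueness proof
also doubles the time variable. Pairs of upper and lower operators appear in~\cite{FK}, and we
use Perron's method as in Ishii~\cite{Ishii} and half-relaxed limits as in~\cite{BS}.

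The results have two restrictions. The generation theorem is not proved for the mixed topology
on non-compact spaces, and all semigroups are quasi-contractive, which the comparison principle
in~\cite{BDKN} does not require. In Section~\ref{sec:ex}, we show that without convexity the
second restriction cannot be dropped, and that the classical generator cannot replace the
$\Gamma$-generator. That section also contains applications to nonlinear functions of a
generator and to large deviations.

\section{Setup and notation}

Except in Section~\ref{sec:gen}, $X$ is a complete separable metric space. We write $\Cb$ for
the bounded continuous functions on $X$ and $\Ub$ for the upper semicontinuous functions
$X\to[-\infty,\infty)$ which are bounded above. The supremum norm is $\|\cdot\|$, the notation
$K\Subset X$ means that $K$ is compact, and $\|f\|_K:=\sup_K|f|$. Limits in $\Cb$ refer to the
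mixed topology, i.e., $f_n\to f$ means that $\sup_n\|f_n\|<\infty$ and $\|f_n-f\|_K\to0$ for all
$K\Subset X$. We set
\[ \Big(\Glimsup_{h\downarrow0}g_h\Big)(x):=\inf_{V,\,\delta>0}\,
 \sup\{g_h(y)\colon y\in V,\,0<h<\delta\}, \]
where $V$ runs through the neighbourhoods of $x$, and $\Gliminf g_h:=-\Glimsup(-g_h)$.
Multiplication by the weight $\kappa$ maps the space ${\rm C}_\kappa$ of~\cite{BDKN} onto $\Cb$
and preserves the order and all these limits. Our results therefore carry over to
${\rm C}_\kappa$.

\subsection{Monotone semigroups, Lipschitz sets and $\Gamma$-generators}

\begin{definition}\label{def:S}
 A family $(S(t))_{t\geq0}$ of operators $S(t)\colon\Cb\to\Cb$ is a \emph{monotone semigroup}
 of type $\omega\geq0$ if it has the following properties:
 \begin{enumerate}[label=(S\arabic*)]
  \item\label{S1} $S(0)=\id$ and $S(s+t)=S(s)S(t)$ for all $s,t\geq 0$, and $S(t_n)f\to S(t)f$
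   for all $f\in\Cb$ and $t_n\to t$.
  \item\label{S2} If $f\leq g+a$ for a constant $a\geq0$, then $S(t)f\leq S(t)g+e^{\omega t}a$.
  \item\label{S3} For all $r,T,\epsilon>0$ and $K\Subset X$, there are $c\geq0$ and
   $K'\Subset X$ such that
   \[ \|S(t)f-S(t)g\|_K\leq c\|f-g\|_{K'}+\epsilon\|f-g\| \]
   whenever $t\leq T$ and $\|f\|,\|g\|\leq r$.
 \end{enumerate}
\end{definition}

By~\ref{S1}, the function $(t,x)\mapsto(S(t)f)(x)$ is continuous, and it is bounded on bounded
time intervals. Condition~\ref{S2} says that $S(t)$ is monotone and $e^{\omega t}$-Lipschitz.
Since $\omega$ can be increased, finitely many semigroups always have a common type.

\begin{remark}
 For compact $X$, condition~\ref{S3} follows from~\ref{S2}. It also holds for every strongly
 continuous convex monotone semigroup in the sense of~\cite{BDKN}. To see this, put
 $\lambda:=\|f-g\|/(2r)$ and apply~\cite[Lemma~2.6]{BDKN} to the right-hand side of
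 \[ S(t)f-S(t)g\leq\lambda\big(S(t)(g+\tfrac{f-g}{\lambda})-S(t)g\big). \]
 Such a semigroup satisfies~\ref{S2} if $\|S(t)f\|\leq e^{\omega t}\|f\|$ for all $f$,
 see~\cite[Corollary~B.2]{BDKN}. Finally, \ref{S3} is inherited from any such semigroup $N$ with
 $S(t)f-S(t)g\leq N(t)(f-g)$. For the value of a game, one takes for $N$ the supremum of the
 expectations over the controls of both players.
\end{remark}

The following objects are taken from~\cite{BDKN}, apart from the lower versions.

\begin{definition}\label{def:gen}
 The \emph{upper Lipschitz set} $\LL_S^+$ contains the functions $f\in\Cb$ for which there is
 $L\geq0$ with $S(h)f\leq f+Lh$ for all small $h$. The \emph{lower Lipschitz set} $\LL_S^-$ is
 defined by $S(h)f\geq f-Lh$, and $\LL_S:=\LL_S^+\cap\LL_S^-$ is the \emph{Lipschitz set}.
 The \emph{upper} and \emph{lower $\Gamma$-generator} are given on $\LL_S^+$ and $\LL_S^-$,
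 respectively, by
 \[ \AG^+f:=\Glimsup_{h\downarrow0}\frac{S(h)f-f}{h}\quad\mbox{and}\quad
    \AG^-f:=\Gliminf_{h\downarrow0}\frac{S(h)f-f}{h}. \]
\end{definition}

We identify operators with their graphs. The reflection $f\mapsto-S(t)(-f)$ is again a
monotone semigroup, and it exchanges upper and lower objects. Hence, every statement about upper
objects has a lower version, which we use without further proof.

\subsection{Schemes}

\begin{definition}\label{def:scheme}
 Let $(h_n)_{n\in\N}\subset(0,1]$ with $h_n\to0$. A sequence of operators $I_n\colon\Cb\to\Cb$
 is a \emph{scheme} of type $\omega$ if it has the following properties:
 \begin{enumerate}[label=(I\arabic*)]
  \item\label{I1} If $f\leq g+a$ for a constant $a\geq0$, then $I_nf\leq I_ng+e^{\omega h_n}a$.
  \item\label{I2} $\sup\{\|I_n^k0\|\colon n\in\N,\,kh_n\leq T\}<\infty$ for all $T>0$.
  \item\label{I3} The estimate in~\ref{S3} holds for the powers $I_n^k$, uniformly in $n$ and
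   $kh_n\leq T$.
 \end{enumerate}
 It \emph{converges} to a monotone semigroup $S$ if $I_n^{k_n}f\to S(t)f$ for all $f\in\Cb$
 and $k_nh_n\to t$.
\end{definition}

In this case, \ref{I3} gives $I_n^{k_n}f_n\to S(t)f$ whenever $f_n\to f$. The definition covers
Chernoff products $I_n=I(h_n)$ as well as sequences of semigroups, where $I_n=S_n(h_n)$.

\begin{definition}\label{def:limit}
 Let $A_n:=(I_n-\id)/h_n$. The \emph{upper limit operator} $A_\infty^+$ consists of all
 $(\phi,g)\in\Cb\times\Ub$ for which there is $C\geq0$ with the following property. For every
 $K\Subset X$, there exist $\phi_n\in\Cb$ such that $\|\phi_n\|\leq C$ and $A_n\phi_n\leq C$ for
 large $n$, $\|\phi_n-\phi\|_K\to0$ and
 \[ \limsup_{n\to\infty}(A_n\phi_n)(x_n)\leq g(x)
 \quad\mbox{for all }x_n\in K\mbox{ with }x_n\to x. \]
 The \emph{lower limit operator} $A_\infty^-$ is defined by reflection.
\end{definition}

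For compact $X$, this means that $\phi_n\to\phi$ and $\Glimsup_nA_n\phi_n\leq g$ for some
sequence $(\phi_n)_{n\in\N}$.

\section{Comparison and uniqueness}

Throughout this section, $S$ is a monotone semigroup of type $\omega$.

\subsection{Strict supersolutions}

Penalized minima along an orbit belong to the upper Lipschitz set, and the penalty controls
their $\Gamma$-generator.

\begin{lemma}\label{lem:inf}
 Let $f\in\Cb$, $\tau>0$, $u(s):=S(s)f$ and $R:=\sup_{s\leq\tau}\|u(s)\|$. Let
 $p\in{\rm C}^1([0,\tau])$ with $p\geq0$ and $p(0)>\min p+2R$. Define
 \[ \phi(x):=\min_{s\in[0,\tau]}\big(u(s,x)+p(s)\big) \]
 and denote by $\Sigma(x)$ the set of minimizers. Then, $\phi\in\LL_S^+$ and
 \[ (\AG^+\phi)(x)\leq\max_{s\in\Sigma(x)}\big(\omega p(s)-p'(s)\big)
 \quad\mbox{for all }x\in X. \]
\end{lemma}
\begin{proof}
 The function $\phi$ is bounded and continuous. Every minimizer satisfies $p(s)\leq\min p+2R$,
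 so there is $s_0>0$ with $\Sigma(y)\subset[s_0,\tau]$ for all $y\in X$. Let $h\leq s_0$ and
 $s\in\Sigma(y)$. Applying~\ref{S2} to $\phi\leq u(s-h)+p(s-h)$ yields
 \[ (S(h)\phi)(y)\leq u(s,y)+e^{\omega h}p(s-h)=\phi(y)+e^{\omega h}p(s-h)-p(s). \]
 Here, $(e^{\omega h}p(s-h)-p(s))/h\to\omega p(s)-p'(s)$ uniformly on $[s_0,\tau]$. Since
 $\Sigma$ has a closed graph, $\Sigma(y)$ lies in any given neighbourhood of $\Sigma(x)$ when
 $y$ is close to $x$. Both claims follow.
\end{proof}

\begin{definition}
 A \emph{strict supersolution} on $[0,T]$ is a finite minimum
 \[ v(t,x)=\min_j\big(\phi_j(x)+q_j(t)\big) \]
 with $\phi_j\in\LL_S^+$ and positive $q_j\in{\rm C}^1([0,T])$ such that
 \begin{equation}\label{eq:strict}
  (\AG^+\phi_j)(x)+\omega q_j(t)<q_j'(t)
 \end{equation}
 whenever the index $j$ attains the minimum at $(t,x)$.
\end{definition}

We shall twice separate two time variables in the following way. Let $\Pi$ be a smooth positive
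function on a compact rectangle $D\subset\R^2$. For all large $\Lambda'$, the paraboloids
$\Pi_z(y):=\Pi(z)+\nabla\Pi(z)\cdot(y-z)+\Lambda'|y-z|^2$ satisfy
\begin{equation}\label{eq:sep}
 \Pi(y)+|y-z|^2\leq\Pi_z(y)\leq\Pi(y)+2\Lambda'|y-z|^2\quad\mbox{for all }y,z\in D,
\end{equation}
and $\Pi_z(t,s)$ is the sum of a function of $t$ and a function of $s$. We abbreviate
$\DD:=\partial_t+\partial_s-\omega$ and note that $\DD\Pi_z(z)=\DD\Pi(z)$.

\begin{lemma}\label{lem:super}
 For all $f\in\Cb$, $T>0$ and $\epsilon\in(0,1]$, there exists a strict supersolution $v$ on
 $[0,T]$ with
 \[ v(0)\geq\min_{s\in[0,2\epsilon]}S(s)f\quad\mbox{and}\quad
 v(t)\leq S(t+\epsilon)f+2\epsilon e^{(\omega+1)t}\quad\mbox{for all }t\in[0,T]. \]
\end{lemma}
\begin{proof}
 First, we regularize the orbit in time. Let $\tau:=T+2$, and let $u$ and $R$ be as in
 Lemma~\ref{lem:inf}. Choose $\Lambda>8R/\epsilon^2$ and define, on $D:=[0,T]\times[0,\tau]$,
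 \[ \Pi(t,s):=e^{(\omega+1)t}\big(\epsilon+\Lambda(s-t-\epsilon)^2\big),\qquad
 v_0(t):=\min_{s\in[0,\tau]}\big(u(s)+\Pi(t,s)\big). \]
 It holds $\DD\Pi=\Pi\geq\epsilon$. The choice $s=t+\epsilon$ shows that
 $v_0(t)\leq u(t+\epsilon)+\epsilon e^{(\omega+1)t}$ and that all minimizers satisfy
 $|s-t-\epsilon|<\epsilon/2$. In particular, $v_0(0)\geq\min_{s\leq2\epsilon}u(s)$.

 Second, we separate the variables. For $z\in D':=[0,T]\times[\epsilon/2,\tau]$, write
 $\Pi_z(t,s)=q_z(t)+p_z(s)$ with $\min_{[0,\tau]}p_z=0$, so that $q_z>0$. We fix $\Lambda'$ so
 large that, in addition to~\eqref{eq:sep}, it holds $p_z(0)>2R$ for all $z\in D'$. Let $\phi_z$
 and $\Sigma_z$ be given by Lemma~\ref{lem:inf} for the penalty $p_z$. For a finite $\delta$-net
 $Z$ of $D'$, we set
 \[ v(t):=\min_{z\in Z}\big(\phi_z+q_z(t)\big)
 =\min_{z\in Z}\min_{s\in[0,\tau]}\big(u(s)+\Pi_z(t,s)\big). \]
 Inequality~\eqref{eq:sep} implies $v_0\leq v\leq v_0+2\Lambda'\delta^2$, which gives the two
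 bounds for small $\delta$.

 Third, let $z$ attain the minimum at $(t,x)$ and let $s\in\Sigma_z(x)$. Then,
 \[ v_0(t,x)+|(t,s)-z|^2\leq u(s,x)+\Pi_z(t,s)=v(t,x)\leq v_0(t,x)+2\Lambda'\delta^2. \]
 The functions $\DD\Pi_z$ are equicontinuous and $\DD\Pi_z(z)\geq\epsilon$. Hence, for small
 $\delta$,
 \[ 0<\DD\Pi_z(t,s)=q_z'(t)-\omega q_z(t)-\big(\omega p_z(s)-p_z'(s)\big). \]
 Lemma~\ref{lem:inf} now yields inequality~\eqref{eq:strict}.
\end{proof}

\subsection{The comparison principle}

We compare $S$ with a scheme, since this is needed in Section~\ref{sec:cher}.

\begin{theorem}\label{thm:comp}
 Let $(I_n)_{n\in\N}$ be a scheme with $\AG^+\subset A_\infty^+$. Then,
 \[ (I_n^{k_n}f-S(t)f)^+\to0\quad\mbox{for all }f\in\Cb\mbox{ and }k_nh_n\to t. \]
\end{theorem}
\begin{proof}
 We may assume that the scheme has type $\omega$. Fix $K\Subset X$ and $T>\sup_nk_nh_n$.

 First, we show that every strict supersolution $v=\min_j(\phi_j+q_j)$ on $[0,T]$ satisfies
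 \begin{equation}\label{eq:ver}
  \limsup_{n\to\infty}\,\sup_K\big(I_n^{k_n}v(0)-v(t)\big)\leq0.
 \end{equation}
 Let $K'\supset K$ be a compact set, to be chosen below. Take sequences $(\phi_{j,n})_{n\in\N}$
 as in Definition~\ref{def:limit} for the pairs $(\phi_j,\AG^+\phi_j)$ and the set $K'$. Define
 \[ v_{n,k}:=\min_j\big(\phi_{j,n}+q_j(kh_n)\big)\quad\mbox{and}\quad
 e_{n,k}:=(I_nv_{n,k}-v_{n,k+1})^+. \]
 If $j$ attains the minimum in $v_{n,k+1}(x)$, then~\ref{I1} gives
 \begin{align*}
  (I_nv_{n,k}-v_{n,k+1})(x)&\leq(I_n\phi_{j,n}-\phi_{j,n})(x)
  +e^{\omega h_n}q_j(kh_n)-q_j(kh_n+h_n)\\
  &=h_n\big((A_n\phi_{j,n})(x)+\omega q_j(kh_n)-q_j'(kh_n)+o(1)\big)
 \end{align*}
 uniformly in $x\in X$ and $k<k_n$. Hence, for large $n$, it holds $\|e_{n,k}\|\leq rh_n$, and
 the functions $v(0)$, $v_{n,k}$ and $v_{n,k+1}+e_{n,k}$ are bounded by $r$, where $r$ does not
 depend on $K'$. Moreover, $e_{n,k}=0$ on $K'$ for all $k<k_n$ once $n$ is large. Otherwise, the
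 last bracket would be positive along a subsequence on which $j$ is fixed and the points
 $(kh_n,x)$ converge. The index $j$ would attain the minimum in $v$ at the limit point,
 contradicting~\eqref{eq:strict}.

 Given $\eta>0$, we now choose $K'$ according to~\ref{I3} for the data $r,T,\eta,K$. A
 telescoping sum and monotonicity show that, on $K$ and for large $n$,
 \[ I_n^{k_n}v_{n,0}-v_{n,k_n}\leq\sum_{k=0}^{k_n-1}
 \Big(I_n^{k_n-k-1}(v_{n,k+1}+e_{n,k})-I_n^{k_n-k-1}v_{n,k+1}\Big)\leq\eta rT. \]
 In addition, $\|I_n^{k_n}v(0)-I_n^{k_n}v_{n,0}\|_K\leq2r\eta+o(1)$ and
 $\|v_{n,k_n}-v(t)\|_K\to0$. Letting $\eta\downarrow0$ proves~\eqref{eq:ver}.

 Second, let $f_\epsilon:=\min_{s\leq2\epsilon}S(s)f$. By Lemma~\ref{lem:super} and
 inequality~\eqref{eq:ver},
 \[ \limsup_{n\to\infty}\,\sup_K\big(I_n^{k_n}f_\epsilon-S(t+\epsilon)f\big)
 \leq2\epsilon e^{(\omega+1)t}. \]
 As $\epsilon\downarrow0$, we have $f_\epsilon\to f$ and thus
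 $\sup_n\|I_n^{k_n}f_\epsilon-I_n^{k_n}f\|_K\to0$ by~\ref{I3}. The claim follows from~\ref{S1},
 because $(I_n^{k_n}f)_{n\in\N}$ is bounded by~\ref{I1} and~\ref{I2}.
\end{proof}

\begin{theorem}\label{thm:unique}
 Let $S$ and $\tilde S$ be monotone semigroups with upper $\Gamma$-generators $\AG^+$ and
 $\tilde A_\Gamma^+$. Then, the following statements are equivalent:
 \begin{enumerate}
  \item $\tilde S(t)f\leq S(t)f$ for all $t\geq0$ and $f\in\Cb$.
  \item $\LL_S^+\subset\LL_{\tilde S}^+$ and $\tilde A_\Gamma^+f\leq\AG^+f$ for all
   $f\in\LL_S^+$.
 \end{enumerate}
 In particular, a monotone semigroup is uniquely determined by its upper $\Gamma$-generator.
\end{theorem}
\begin{proof}
 Statement~(i) implies~(ii) by definition. If~(ii) holds, then the scheme $I_n:=\tilde S(1/n)$
 satisfies $\AG^+\subset A_\infty^+$ with constant sequences $\phi_n=\phi$, and
 Theorem~\ref{thm:comp} yields~(i).
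\end{proof}

\section{Density of the Lipschitz set}

Let $S$ be a monotone semigroup of type $\omega$ and $\ell(s):=\int_0^se^{\omega r}\,{\rm d}r$.
Lemma~\ref{lem:inf} provides many elements of $\LL_S^+$ and of $\LL_S^-$, but it does not show
that these sets intersect. To obtain both bounds at once, we define, for $L\geq0$ and $\tau>0$,
\[ \Phi^+f:=\max_{s\in[0,\tau]}\big(S(s)f-L\ell(s)\big),\qquad
 \Phi^-f:=\min_{s\in[0,\tau]}\big(S(s)f+L\ell(s)\big) \]
and $\Phi:=\frac12(\Phi^++\Phi^-)$. These operators on $\Cb$ are monotone and
$e^{\omega\tau}$-Lipschitz.

\begin{lemma}\label{lem:mid}
 Let $e^{\omega\tau}\leq3/2$ and $\lambda\in(\omega\tau,1)$. Let $\psi\leq f\leq\phi$ be
 functions in $\Cb$ with
 \begin{equation}\label{eq:barrier}
  S(s)\phi\leq\phi+L\ell(s)\quad\mbox{and}\quad S(s)\psi\geq\psi-L\ell(s)
  \quad\mbox{for all }s\in[0,\tau].
 \end{equation}
 Then, the unique solution $f'\in\Cb$ of $f'=(1-\lambda)\Phi f'+\lambda f$ satisfies
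 $\psi\leq f'\leq\phi$ and
 \[ \|S(s)f'-f'\|\leq L\ell(s)+4\lambda\|\phi-\psi\|\quad\mbox{for all }s\in[0,\tau]. \]
\end{lemma}
\begin{proof}
 It holds $(1-\lambda)e^{\omega\tau}<1$, and~\eqref{eq:barrier} gives $\Phi\phi\leq\phi$ and
 $\Phi\psi\geq\psi$. By Banach's fixed point theorem, $f'$ exists and both $f'$ and $\Phi f'$ lie
 between $\psi$ and $\phi$. Hence,
 \[ \|\Phi f'-f'\|=\lambda\|\Phi f'-f\|\leq\lambda\|\phi-\psi\|. \]
 The functions $\alpha:=\Phi^+f'-f'$ and $\beta:=f'-\Phi^-f'$ are non-negative, and
 \[ d:=\|\alpha\vee\beta\|=\sup_{s\leq\tau}\big(\|S(s)f'-f'\|-L\ell(s)\big). \]
 For $0\leq s'\leq s\leq\tau$, the semigroup property implies
 \[ \|S(s)f'-S(s')f'\|\leq e^{\omega s'}\big(d+L\ell(s-s')\big)\leq\tfrac32d+L\ell(s). \]
 Therefore, $\alpha+\beta=\Phi^+f'-\Phi^-f'\leq\frac32d$ and
 \[ 2|\Phi f'-f'|=|\alpha-\beta|=2(\alpha\vee\beta)-(\alpha+\beta)
 \geq2(\alpha\vee\beta)-\tfrac32d. \]
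 Taking the supremum over $X$ yields $d\leq4\|\Phi f'-f'\|\leq4\lambda\|\phi-\psi\|$.
\end{proof}

For linear semigroups, part~(i) of the next theorem is the usual estimate of the $K$-functional
by the modulus of continuity, which one proves by averaging the orbit.

\begin{theorem}\label{thm:dense}
 Let $f\in\Cb$. Then, the following statements are valid:
 \begin{enumerate}
  \item Let $0<\tau\leq\frac{1}{72(\omega+1)}$ and $\delta:=\sup_{s\leq\tau}\|S(s)f-f\|$.
   There exists $\hat f\in\LL_S$ with
   \[ \|\hat f-f\|\leq12\delta\quad\mbox{and}\quad
   \|S(s)\hat f-\hat f\|\leq\frac{66\delta}{\tau}s\quad\mbox{for all }s\in[0,\tau]. \]
  \item There exists $r\geq0$ such that, for all $K\Subset X$ and $\epsilon>0$, some
   $\hat f\in\LL_S$ satisfies $\|\hat f\|\leq r$ and $\|\hat f-f\|_K\leq\epsilon$.
   In particular, $\LL_S$ is dense in $\Cb$.
 \end{enumerate}
\end{theorem}
\begin{proof}
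 First, we construct barriers. Let $u(s):=S(s)f$, $p(s):=\delta(2-s/\tau)$ for $s\in\R$ and
 $\phi:=\min_{s\in[0,\tau]}(u(s)+p(s))$. Then, $f\leq\phi\leq f+2\delta$. For all
 $s,h\in[0,\tau]$,
 \[ S(h)\phi\leq u(s)+e^{\omega h}p(s-h). \]
 For $s\geq h$, this follows as in Lemma~\ref{lem:inf}. For $s<h$, we apply~\ref{S2} to
 $\phi\leq u(s+\tau-h)+p(s+\tau-h)$ and use $u(s+\tau)\leq u(s)+e^{\omega h}\delta$. At each
 point, we take a minimizer $s$. Since $p(s-h)\leq3\delta$, we obtain
 \[ S(h)\phi-\phi\leq\delta h/\tau+3\delta(e^{\omega h}-1)\leq L\ell(h),
 \quad\mbox{where }L:=\delta(1/\tau+3\omega). \]
 By reflection, there is $\psi$ with $f-2\delta\leq\psi\leq f$ such that~\eqref{eq:barrier} holds.

 Second, we apply Lemma~\ref{lem:mid} on the interval $[0,\tau/2]$ with
 $\lambda:=(\omega+1)\tau$. This gives $f'$ with $\|f'-f\|\leq2\delta$ and
 \[ \sup_{s\leq\tau/2}\|S(s)f'-f'\|\leq\frac\delta2
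 \Big((1+3\omega\tau)e^{\omega\tau/2}+32(\omega+1)\tau\Big)
 \leq\frac\delta2e^{36(\omega+1)\tau}. \]
 We iterate this step with $\tau_k:=2^{-k}\tau$, starting from $f_0:=f$. As
 $\sum_k36(\omega+1)\tau_k\leq1$, the resulting functions satisfy
 \[ \sup_{s\leq\tau_k}\|S(s)f_k-f_k\|\leq3\cdot2^{-k}\delta\quad\mbox{and}\quad
 \|f_{k+1}-f_k\|\leq6\cdot2^{-k}\delta. \]
 They have a uniform limit $\hat f$ with $\|\hat f-f_k\|\leq12\cdot2^{-k}\delta$. For
 $s\in(\tau_{k+1},\tau_k]$, it follows that
 $\|S(s)\hat f-\hat f\|\leq33\cdot2^{-k}\delta\leq66\delta s/\tau$. This proves~(i).

 Third, we prove~(ii), where $\delta$ need not tend to zero with $\tau$. Lemma~\ref{lem:inf}
 with $p\geq2R$ yields $\phi\in\LL_S^+$ and $\psi\in\LL_S^-$ with $\psi\leq f\leq\phi$. Thus,
 \eqref{eq:barrier} holds for a fixed $L$ and all small $\tau$. Fix $\lambda\in(0,1)$ and let
 $f'_\tau$ be the function from Lemma~\ref{lem:mid}. The Picard iterates starting at $f$
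 converge to $f'_\tau$ in norm, uniformly for small $\tau$. By~\ref{S1} and~\ref{S3}, each of
 them converges to $f$ in the mixed topology as $\tau\downarrow0$. Hence, $f'_\tau\to f$. By
 part~(i), the norm distance from $f_\tau'$ to $\LL_S$ is at most
 $12(L\ell(\tau)+4\lambda\|\phi-\psi\|)$. It remains to choose first $\lambda$ and then $\tau$
 small.
\end{proof}

\section{Chernoff-type approximation schemes}\label{sec:cher}

The next theorem is the counterpart of the linear equivalence
in~\cite[Chapter~1, Theorem~6.5]{EK}.

\begin{theorem}\label{thm:cher}
 Let $S$ be a monotone semigroup and $(I_n)_{n\in\N}$ be a scheme. Then, the following
 statements are equivalent:
 \begin{enumerate}
  \item The scheme converges to $S$.
  \item It holds $\AG^+\subset A_\infty^+$ and $\AG^-\subset A_\infty^-$.
 \end{enumerate}
\end{theorem}
\begin{proof}
 By Theorem~\ref{thm:comp} and its lower version, (ii) implies~(i). Now, assume~(i) and let
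 $\omega$ be a common type. Let $\phi\in\LL_S^+$, $g:=\AG^+\phi$ and $u(s):=S(s)\phi$, and choose
 $L\geq0$ with $u(s)\leq\phi+Ls$ for small $s$. By reflection, it suffices to prove
 $(\phi,g)\in A_\infty^+$.

 First, we show that there is $C\geq0$ such that, for all $K'\Subset X$ and $\eta>0$, there are
 $\tilde\phi_n\in\Cb$ with
 \begin{equation}\label{eq:step1}
  \|\tilde\phi_n\|\leq C,\quad A_n\tilde\phi_n\leq C\quad\mbox{and}\quad
  \|\tilde\phi_n-\phi\|_{K'}\leq\eta\quad\mbox{for large }n.
 \end{equation}
 Let $N\in\N$ be large, $\tau:=1/N$, $h_n\leq\tau$ and $l:=\lceil\tau/h_n\rceil$, so that
 $(N+1)lh_n\leq4$. Suppressing the index $n$, we define
 \[ w_0:=\phi\quad\mbox{and}\quad w_{i+1}:=\phi\vee(I_n^lw_i-L\tau)\quad\mbox{for }0\leq i<N. \]
 Since $u(\tau)\leq\phi+L\tau$, statement~(i) and induction show that $w_i\to\phi$ as
 $n\to\infty$. Let $R_0:=\sup\{\|I_n^k\phi\|\colon n\in\N,\,kh_n\leq4\}$. Another induction gives
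 $\phi\leq w_i\leq I_n^{il}\phi+2R_0e^{\omega ilh_n}$. Hence,
 $\|I_n^kw_i\|\leq R:=3R_0e^{4\omega}$ for $0\leq i\leq N$ and $0\leq k\leq l$. For these indices
 and $b:=2R+1$, we set
 \[ p_{i,k}:=b(N-i)\tau+(L+b)\tau(1-k/l)\quad\mbox{and}\quad
 \tilde\phi_n:=\min_{i,k}\big(I_n^kw_i+p_{i,k}\big). \]
 At every point, some minimizer $(i,k)$ has $k\geq1$. Indeed, $(0,0)$ is excluded by
 $p_{0,0}>2R$ and $p_{N,l}=0$, and $w_i+p_{i,0}\geq I_n^lw_{i-1}+p_{i-1,l}$ for $i\geq1$. For such
 a minimizer, \ref{I1} yields
 \[ I_n\tilde\phi_n-\tilde\phi_n\leq e^{\omega h_n}p_{i,k-1}-p_{i,k}
 \leq(e^{\omega h_n}-1)(L+2b)+(L+b)h_n \]
 at the given point. Since $\min_{i,k}I_n^kw_i\leq\tilde\phi_n\leq I_n^lw_N$, we also have
 $\|\tilde\phi_n\|\leq R$ and
 \[ \limsup_{n\to\infty}\|\tilde\phi_n-\phi\|_{K'}\leq\sup_{s\leq\tau}\|u(s)-\phi\|_{K'}. \]
 The constants $R$ and $b$ do not depend on $N$, so~\eqref{eq:step1} follows.

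 Second, we construct a penalty which treats the levels of $g$ on separate time scales. Fix
 $K\Subset X$, $\epsilon\in(0,1]$ and a continuous function $\bar g$ on $K$ with
 $g<\bar g\leq L+1$. Choose $c_1<\dots<c_m\leq L+3$ such that every $x\in K$ has an index $i$
 with
 \begin{equation}\label{eq:level}
  \bar g(x)+\epsilon\leq c_i\leq\bar g(x)+2\epsilon.
 \end{equation}
 Let $\rho(\sigma):=\sup_{s\leq\sigma}\|u(s)-\phi\|_K$. By compactness, there is
 $\sigma_1\in(0,1]$ such that $u(s)\leq\phi+s\bar g$ on $K$ for all $s\leq\sigma_1$. We can also
 assume that $\rho(\sigma_1)\leq\epsilon$ and $\sigma_1\max_i|c_i|\leq\epsilon$. Choose
 successively $\sigma_1>\dots>\sigma_{m+1}>0$ with
 \[ \rho(\sigma_{i+1})+|c_i|\sigma_{i+1}\leq\epsilon\sigma_i/2. \]
 Let $p$ be the continuous function on $[0,\sigma_1]$ with minimum zero which has slope $-c_i$ on
 $[\sigma_{i+1},\sigma_i]$ and slope $-c_m$ on $[0,\sigma_{m+1}]$. Then, $p\leq\epsilon$. If $x$
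 and $i$ satisfy~\eqref{eq:level} and $s\leq\sigma_{i+1}$, then
 \begin{equation}\label{eq:gap}
  u(s,x)+p(s)-u(\sigma_i,x)-p(\sigma_i)
  \geq-\rho(\sigma_{i+1})-\bar g(x)\sigma_i+c_i(\sigma_i-s)\geq\frac{\epsilon\sigma_i}{2}.
 \end{equation}

 Third, we combine both constructions. By~(i) and~\ref{I3}, we can choose $K'$ and $\eta$
 in~\eqref{eq:step1} such that $\|I_n^k\tilde\phi_n-u(kh_n)\|_K\leq\epsilon\sigma_{m+1}/8$ for
 $kh_n\leq\sigma_1$ and large $n$. Define
 \[ \phi_n:=\min_{0\leq kh_n\leq\sigma_1}\big(I_n^k\tilde\phi_n+p(kh_n)\big). \]
 For large $n$, we have $\|\phi_n-\phi\|_K\leq3\epsilon$, and $\|\phi_n\|$ is bounded in terms of
 $C$ and the scheme. At a point where $k=0$ is a minimizer, it holds $A_n\phi_n\leq C+2\omega$.
 At a point with a minimizer $k\geq1$,
 \[ A_n\phi_n\leq\frac{p(kh_n-h_n)-p(kh_n)}{h_n}+2\omega\epsilon\leq L+3+2\omega. \]
 Let $x\in K$ and let $i$ satisfy~\eqref{eq:level}. Inequality~\eqref{eq:gap} shows that every
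 minimizer at $x$ satisfies $(k-1)h_n\geq\sigma_{i+1}$ once $n$ is large, uniformly in $x$.
 Therefore,
 \[ (A_n\phi_n)(x)\leq c_i+2\omega\epsilon\leq\bar g(x)+2(1+\omega)\epsilon. \]
 The global bounds do not depend on $K$, $\epsilon$ or $\bar g$. Since $g|_K$ is the limit of a
 decreasing sequence of admissible functions $\bar g$, a diagonal argument with
 $\epsilon\downarrow0$ provides the sequence required in Definition~\ref{def:limit}.
\end{proof}

\section{Generation of monotone semigroups}\label{sec:gen}

In this section, $X$ is a compact Hausdorff space and $\omega\geq0$ is fixed. Convergence in
$\Cb$ is uniform, and~\ref{S3} is automatic. Definitions~\ref{def:S} and~\ref{def:gen} and the
proof of Lemma~\ref{lem:inf} do not use a metric. By Gelfand's theorem, this setting includes the
norm continuous semigroups on the bounded uniformly continuous functions over any metric space.

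\subsection{The generation theorem}

An \emph{operator pair} $A=(A^+,A^-)$ consists of sets $A^+\subset\Cb\times\Ub$ and
$A^-\subset\Cb\times(-\Ub)$. Inclusions and unions are taken componentwise.

\begin{definition}
 An operator pair is \emph{admissible} if it has the following properties:
 \begin{enumerate}[label=(G\arabic*)]
  \item\label{G1} Let $(\phi,g)\in A^+$ and $(\psi,\gamma)\in A^-$ with $m:=\max(\psi-\phi)>0$,
   and let $M:=\{\psi-\phi=m\}$. Then, $\min_M\gamma\leq\max_Mg+\omega m$.
  \item\label{G2} For all $f\in\Cb$, $c\in\R$ and $\epsilon>0$, there are $(\phi,g)\in A^+$ and
   $(\psi,\gamma)\in A^-$ such that $\|\phi-f\|\leq\epsilon$, $\|\psi-f\|\leq\epsilon$ and, with
   $\alpha:=\frac12\max(\phi-\psi)$,
   \[ g\leq c+\epsilon\ \mbox{ on }\{\phi\leq f+\alpha\}\quad\mbox{and}\quad
   \gamma\geq c-\epsilon\ \mbox{ on }\{\psi\geq f-\alpha\}. \]
 \end{enumerate}
\end{definition}

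\begin{remark}
 Let $A^+=A^-=B$ for a densely defined operator $B$ on $\Cb$ which satisfies~\ref{G1}, and
 suppose that $\id-\lambda B$ is onto for small $\lambda>0$. By~\ref{G1}, the solutions of
 $B\phi-c=(\phi-f)/\lambda$ converge to $f$ as $\lambda\downarrow0$. Hence, \ref{G2} holds with
 $\psi=\phi$ and $\alpha=0$. Of this equation, \ref{G2} keeps only that $B\phi-c$ and $\phi-f$
 have the same sign.
\end{remark}

Let $u\colon[0,\infty)\times X\to\R$ be locally bounded, $t_0>0$, and let $q$ be a
${\rm C}^1$-function near $t_0$ with $q(t_0)>0$. We say that $\phi+q$ \emph{touches $u$ from
above at $t_0$} if $u(t)\leq\phi+q(t)$ for all $t$ near $t_0$ and the \emph{contact set}
$M:=\{u(t_0)=\phi+q(t_0)\}$ is not empty. Touching from below by $\psi-q$ is defined by
reflection.

\begin{definition}
 An upper semicontinuous function $u$ is a \emph{subsolution} for $A$ if
 \[ q'(t_0)\leq\max_Mg+\omega q(t_0) \]
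 whenever $(\phi,g)\in A^+$ and $\phi+q$ touches $u$ from above at $t_0$. A lower semicontinuous
 function $u$ is a \emph{supersolution} if $-q'(t_0)\geq\min_M\gamma-\omega q(t_0)$ whenever
 $(\psi,\gamma)\in A^-$ and $\psi-q$ touches $u$ from below at $t_0$. A \emph{solution} is both.
 The pair $A$ \emph{generates} a monotone semigroup $S$ if, for every $f\in\Cb$, the orbit
 $S(\cdot)f$ is the unique solution with initial value $f$.
\end{definition}

\begin{theorem}\label{thm:HY}
 The following statements are valid:
 \begin{enumerate}
  \item Every admissible pair generates a monotone semigroup of type $\omega$.
  \item For every monotone semigroup $S$ of type $\omega$, the pair $(\AG^+,\AG^-)$ is admissible
   and generates $S$.
  \item Two admissible pairs generate the same semigroup if and only if their union
   satisfies~\ref{G1}. Generation is a bijection between the maximal admissible pairs and the
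   monotone semigroups of type $\omega$.
 \end{enumerate}
\end{theorem}

\subsection{Comparison and proof of the generation theorem}

We use the Kat\v etov--Tong theorem~\cite{Tong}: if $U\leq V$ are real functions on a normal
space, $U$ is upper and $V$ is lower semicontinuous, then $U\leq f\leq V$ for some continuous $f$.

\begin{theorem}\label{thm:visc}
 Suppose that $A$ satisfies~\ref{G2}. Let $u$ be a subsolution and $v$ be a supersolution with
 $u(0)\leq v(0)+a$ for some $a\geq0$. Then, $u(t)\leq v(t)+e^{\omega t}a$ for all $t\geq0$.
\end{theorem}
\begin{proof}
 Suppose that $\max(u(t_1)-v(t_1))>e^{\omega t_1}(a+\eta e^{t_1})$ for some $t_1,\eta>0$.

 First, we double the time variable. Let $T:=t_1+1$, and let $R$ bound $|u|$ and $|v|$ on
 $[0,T]\times X$. Choose a smooth non-decreasing function $b$ with $b=0$ on $[0,t_1]$ and $b>2R$
 on $[T-\frac12,T]$. Define
 \[ \Pi(t,s):=e^{\omega t}\big(a'+\eta e^t+b(t)+\Lambda(t-s)^2\big), \]
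 where $a'$ is the smallest number with $u(t)-v(s)\leq\Pi(t,s)$ for all $t,s\in[0,T]$. Then,
 $a'>a$ and $\DD\Pi>0$, and equality holds at some $(t_0,s_0,x_0)$. We have $t_0<T-\frac12$ and
 $\Lambda(t_0-s_0)^2\leq2R$. Moreover, upper semicontinuity gives $u(t)-v(s)<a+\eta\leq\Pi(t,s)$
 in a neighbourhood of $(t,s)=(0,0)$ which does not depend on $\Lambda$. We can thus fix
 $\Lambda$ such that $z:=(t_0,s_0)\in(0,T)^2$.

 Second, we insert a continuous function. Write $\Pi_z(t,s)=q(t)+p(s)$ with $q,p>0$.
 By~\eqref{eq:sep} and the Kat\v etov--Tong theorem, there exists $f\in\Cb$ with
 \begin{equation}\label{eq:insert}
  \max_{t\leq T}\big(u(t)-q(t)+(t-t_0)^2\big)\leq f
  \leq\min_{s\leq T}\big(v(s)+p(s)-(s-s_0)^2\big).
 \end{equation}
 In particular, $u(t_0,x_0)-q(t_0)=f(x_0)=v(s_0,x_0)+p(s_0)$. Since $\DD\Pi_z(z)>0$, there is
 $c\in\R$ with
 \begin{equation}\label{eq:c}
  \omega p(s_0)-p'(s_0)<c<q'(t_0)-\omega q(t_0).
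 \end{equation}

 Third, we apply~\ref{G2} to $f$, $c$ and $\epsilon>0$. As $\phi-\alpha\leq\psi+\alpha$, it holds
 $\phi(x_0)\leq f(x_0)+\alpha$ or $\psi(x_0)\geq f(x_0)-\alpha$. Assume that the first case
 occurs for arbitrarily small $\epsilon$. Let $\mu$ be the maximum of $u-\phi-q$ on
 $[0,T]\times X$. By~\eqref{eq:insert}, every maximizer $(t,x)$ satisfies
 \[ f(x_0)-\phi(x_0)\leq\mu\leq f(x)-\phi(x)-(t-t_0)^2. \]
 Hence, $|\mu|\leq\epsilon$, $(t-t_0)^2\leq2\epsilon$ and $\phi(x)\leq f(x)+\alpha$. For small
 $\epsilon$, the function $\phi+q+\mu$ therefore touches $u$ from above at $t$, and
 $g\leq c+\epsilon$ on the contact set. We obtain $q'(t)\leq c+\epsilon+\omega(q(t)+\mu)$, which
 contradicts the second inequality in~\eqref{eq:c} as $\epsilon\downarrow0$. In the other case,
 the same argument for $v$ and $\psi$ contradicts the first inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HY}]
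 First, let $A$ be admissible and $f\in\Cb$. We construct barriers. Let $(\psi,\gamma)\in A^-$
 and let $r$ be a positive ${\rm C}^1$-function. Suppose that $(\phi,g)\in A^+$ and that $\phi+q$
 touches $\psi-r$ from above at $t$ with contact set $M$. Then, $q'(t)=-r'(t)$, and $M$ is the
 set where $\psi-\phi$ attains its maximum $q(t)+r(t)>0$. By~\ref{G1},
 \begin{equation}\label{eq:class}
  \omega r(t)-r'(t)\leq\min_M\gamma\quad\mbox{implies}\quad q'(t)\leq\max_Mg+\omega q(t).
 \end{equation}
 For $\epsilon>0$, condition~\ref{G2} provides $(\phi,g)\in A^+$ and $(\psi,\gamma)\in A^-$ with
 $\phi$ and $\psi$ within distance $\epsilon$ of $f$. Choose $L\geq0$ with $g\leq L$ and
 $\gamma\geq-L$, and let $r'=\omega r+L$ with $r(0)=\epsilon$. By~\eqref{eq:class} and
 reflection, $\psi-r$ is a subsolution and $\phi+r$ is a supersolution.

 Let $\FF$ be the set of subsolutions $w$ with $w(0)\leq f$, and let $u:=\sup\FF$.
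 Theorem~\ref{thm:visc} gives $\psi-r\leq u\leq\phi+r$. As $\epsilon$ is arbitrary, the upper and
 lower semicontinuous envelopes $u^*$ and $u_*$ are locally bounded with $u^*(0)=u_*(0)=f$.

 Second, we show that $u^*$ is a subsolution. Suppose that the inequality fails for some
 $(\phi,g)$, $q$ and $t_0$. After adding $(t-t_0)^2$ to $q$, contact occurs only at time $t_0$
 within a small compact interval $J\subset(0,\infty)$ around $t_0$. By compactness, there is
 $\delta>0$ such that $q>\delta$ on $J$ and all points $(t,x)\in J\times X$ with
 $u^*\geq\phi+q-\delta$ satisfy $t\notin\partial J$ and $q'(t)>g(x)+\omega q(t)$. There exists
 $w\in\FF$ with $\mu:=\max_{J\times X}(w-\phi-q)\in[-\delta,0]$. Then, $\phi+q+\mu$ touches $w$
 from above, and the subsolution inequality for $w$ fails. This is a contradiction.

 Third, we show that $u_*$ is a supersolution. Suppose that the inequality fails for some
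 $(\psi,\gamma)\in A^-$ and a function $\psi-r$ touching $u_*$ from below. As before, we can
 arrange that $r>\delta>0$ on a compact interval $J\subset(0,\infty)$ and that all points of the
 compact set
 \[ E:=\{(t,x)\in J\times X\colon u_*(t,x)\leq\psi(x)-r(t)+\delta\} \]
 satisfy $t\notin\partial J$ and $\omega r(t)-r'(t)<\gamma(x)$. Let $w:=u^*\vee(\psi-r+\delta)$
 on $J\times X$ and $w:=u^*$ elsewhere. Let $\phi+q$ touch $w$ from above at some time. Either it
 touches $u^*$ at this time, with a smaller or equal contact set, or it touches $\psi-r+\delta$
 with the same contact set, which then lies in $E$. In both cases, the subsolution inequality
 holds, in the second case by~\eqref{eq:class}. Hence, $w\in\FF$ and $\psi-r+\delta\leq u$ on
 $J\times X$. This is impossible, because $\psi-r$ touches $u_*$.

 By Theorem~\ref{thm:visc}, it holds $u^*\leq u_*$. Thus, $u$ is continuous, and it is the unique
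 solution with $u(0)=f$. Define $S(t)f:=u(t)$. Time shifts of solutions are solutions, which
 gives~\ref{S1}, and Theorem~\ref{thm:visc} gives~\ref{S2}. This proves~(i).

 Fourth, we prove~(ii). If $\psi\leq\phi+m$ with $m>0$, then
 $S(h)\psi\leq S(h)\phi+e^{\omega h}m$, and evaluation at a point of equality yields~\ref{G1}.
 Let $u:=S(\cdot)f$ and $\phi\in\LL_S^+$. If $\phi+q$ touches $u$ from above at $t$, then every
 contact point $x$ satisfies
 \[ \phi(x)+q(t)=\big(S(h)u(t-h)\big)(x)\leq(S(h)\phi)(x)+e^{\omega h}q(t-h) \]
 for small $h$. Hence, $q'(t)\leq(\AG^+\phi)(x)+\omega q(t)$. By reflection, $u$ is a solution.

 In view of Theorem~\ref{thm:visc}, it remains to verify~\ref{G2}. Let $c\in\R$,
 $\epsilon\in(0,1]$ and $\rho(\sigma):=\sup_{s\leq\sigma}\|u(s)-f\|$. Choose $\tau>0$ such that
 $b:=(|c|+1)\tau$ satisfies $\rho(\tau)+2(1+\omega)b\leq\epsilon$. Then, choose
 $\sigma\in(0,\tau)$ with $\rho(\sigma)+(|c|+1)\sigma<\epsilon\tau$. Let $\chi\geq0$ be a smooth
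 function which vanishes on $[\sigma,\tau]$, with $\chi(0)$ so large that Lemma~\ref{lem:inf}
 applies to
 \begin{align*}
  \phi&:=\min_{s\in[0,\tau]}\big(u(s)+b-(c+\epsilon)s+\chi(s)\big),\\
  \psi&:=\max_{s\in[0,\tau]}\big(u(s)-b-(c-\epsilon)s-\chi(s)\big).
 \end{align*}
 Both functions are within distance $\epsilon$ of $f$. The choice $s=\tau$ shows that
 $\alpha\leq b-\epsilon\tau$. If $\phi(x)\leq f(x)+\alpha$, then no $s\leq\sigma$ is a minimizer
 at $x$, so that Lemma~\ref{lem:inf} gives
 $(\AG^+\phi)(x)\leq c+\epsilon+2\omega b\leq c+2\epsilon$. In the same way,
 $\AG^-\psi\geq c-2\epsilon$ on $\{\psi\geq f-\alpha\}$. This is~\ref{G2} with $2\epsilon$.

 Fifth, we prove~(iii). If the union of two admissible pairs satisfies~\ref{G1}, then it is
 admissible, and its solutions are solutions for both pairs. So the semigroups coincide.
 Conversely, let $(\phi,g)$ and $(\psi,\gamma)$ belong to the upper and lower parts of two pairs
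 generating the same semigroup $S$. Let $m$ and $M$ be as in~\ref{G1} and define
 \[ u(t):=S(t)\tfrac{\phi+\psi}{2},\quad m_1(t):=\max(u(t)-\phi),\quad
 m_2(t):=\max(\psi-u(t)). \]
 The functions $m_1$ and $m_2$ are continuous with $m_1(0)=m_2(0)=m/2$. Let $c_1>\max_Mg$ and
 $c_2<\min_M\gamma$. For small $t$, both maxima are attained only in the neighbourhood
 $\{g<c_1\}\cap\{\gamma>c_2\}$ of $M$. Hence, $m_1'\leq c_1+\omega m_1$ and
 $m_2'\leq-c_2+\omega m_2$ hold near zero in the viscosity sense, and thus in integrated form.
 Since $m_1+m_2\geq m$, we obtain $c_2\leq c_1+\omega m$, which proves~\ref{G1}. Consequently,
 the union of all admissible pairs generating $S$, of which there is at least one by~(ii), is
 admissible. It is the only maximal admissible pair generating $S$.
\end{proof}

The next criterion does not presuppose a limit or any equicontinuity of the iterates.

\begin{corollary}\label{cor:scheme}
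 Let $X$ be a compact metric space. A scheme of type $\omega$ converges to some monotone
 semigroup if and only if $A_\infty=(A_\infty^+,A_\infty^-)$ satisfies~\ref{G2}. In this case,
 $A_\infty$ is admissible and generates the limit.
\end{corollary}
\begin{proof}
 Necessity follows from Theorem~\ref{thm:cher} and Theorem~\ref{thm:HY}(ii).
 Condition~\ref{G1} always holds. Indeed, take sequences $\phi_n\to\phi$ and $\psi_n\to\psi$ as in
 Definition~\ref{def:limit}, apply~\ref{I1} at maximizers of $\psi_n-\phi_n$, and pass to a
 convergent subsequence.

 Now, assume~\ref{G2} and let $S$ be the semigroup generated by $A_\infty$. For $f\in\Cb$, define
 \[ \bar u(t,x):=\sup\Big\{\limsup_{n\to\infty}(I_n^{k_n}f)(x_n)\colon
 k_nh_n\to t,\;x_n\to x\Big\}. \]
 Let $(\phi,g)\in A_\infty^+$. By induction,
 $I_n^kf\leq\phi_n+e^{\omega kh_n}(\|f-\phi_n\|+Ckh_n)$ for large $n$. Since $\phi$ can be taken
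 arbitrarily close to $f$, we obtain $\bar u(0)\leq f$. Suppose that $\phi+q$ touches $\bar u$
 from above at $t_0$, without loss of generality at no other time in a compact interval $J$
 around $t_0$. Let $\mu_n$ be the maximum of $I_n^kf-\phi_n-q(kh_n)$ over $X$ and $kh_n\in J$,
 attained at $(k_n,x_n)$. Along a subsequence, $\mu_n\to0$, $k_nh_n\to t_0$, and $x_n$ converges
 to a contact point $x$. By~\ref{I1},
 \[ q(k_nh_n)+\mu_n\leq h_n(A_n\phi_n)(x_n)+e^{\omega h_n}\big(q(k_nh_n-h_n)+\mu_n\big). \]
 It follows that $q'(t_0)\leq g(x)+\omega q(t_0)$, so $\bar u$ is a subsolution.
 Theorem~\ref{thm:visc} yields $\bar u\leq S(\cdot)f$, and reflection gives the matching lower
 bound.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{The classical generator does not determine the semigroup}

Small classical domains are a known phenomenon, cf.~\cite[Section~4]{CL}. Let $X:=[0,1]$, and let
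$\beta$ be a bounded increasing function on $\R$ with a jump at every rational number, regarded
as a maximal monotone graph. For $\lambda\geq0$, consider
\[ \partial_tu(t,x)\in-\beta(u(t,x))+\lambda\Big(\int_0^1u(t,y)\,{\rm d}y-u(t,x)\Big),
\qquad u(0)=f. \]
For a prescribed integral term, this is a scalar maximal monotone evolution for each $x$.
Picard iteration then yields a monotone semigroup $S_\lambda$ of type zero. The right derivative
of $u(\cdot,x)$ at zero is $G(f(x))$, where $G(y)$ is the element of least modulus in
$\lambda(\int f-y)-\beta(y)$, see~\cite[Chapter~III]{Brezis}. The function $G$ is discontinuous at
every rational number. Since $f$ is a quotient map onto an interval, $G\circ f$ is continuous only
if $f$ is constant. Hence, the classical generator of $S_\lambda$ is defined precisely on the
constants, where it does not depend on $\lambda$. The formula for $G$ shows that the semigroups
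$S_\lambda$ are nevertheless pairwise different.

\subsection{Quasi-contractivity cannot be dropped}

Let $X:=[0,1]$ and $\delta>0$. Denote by $\mathcal H$ the set of continuous functions
$H\colon X\times\R\to\R$ whose difference quotients in the second variable lie in $[1,1+\delta]$.
It is completely metrizable for locally uniform convergence. The equation
\[ H\big(x,(S_H(t)f)(x)\big)=H(x,f(x))+t \]
defines a strongly continuous semigroup of monotone operators with Lipschitz constant $1+\delta$.
The quotients $(S_H(t)f-f)/t$ take values in $[\frac1{1+\delta},1]$.

Let $0\leq a<b\leq1$ be rational, $N\in\N$ and $\lambda\in\{1,1+\delta\}$. Let $y$ be the affine
function with $y(a)=-N$ and $y(b)=N$. Consider the set of all $H\in\mathcal H$ for which some
$h\in(0,1/N)$ satisfies
\[ \Big|\frac{H(x,y(x)+h)-H(x,y(x))}{h}-\lambda\Big|<\frac1N\quad\mbox{for all }x\in[a,b]. \]
This set is open. It is also dense, because replacing the slope of $H(x,\cdot)$ by $\lambda$ on
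$[y(x),y(x)+h]$ changes $H$ by at most $\delta h$. By Baire's theorem, the intersection of these
countably many sets is dense. Every $f\in\Cb$ with $\|f\|\leq N$ meets $y$ in $[a,b]$. Thus, for
every $H$ in the intersection,
\[ \AG^+f=1\quad\mbox{and}\quad\AG^-f=\tfrac{1}{1+\delta}\quad\mbox{for all }f\in\Cb. \]
Taking $H$ close to $(x,z)\mapsto z$ and close to $(x,z)\mapsto(1+\delta)z$ gives two different
semigroups with the same $\Gamma$-generators. Theorem~\ref{thm:unique} therefore fails if
$e^{\omega t}$ is replaced by $1+\delta$ in~\ref{S2}.

\subsection{Nonlinear functions of a generator}

Let $X$ be compact, let $A$ be admissible with $\omega=0$, and let $\Theta$ be an increasing
homeomorphism of $[-\infty,\infty]$. Conditions~\ref{G1} and~\ref{G2} only compare the values of
$g$ and $\gamma$ with each other and with constants. They remain valid when $g$ and $\gamma$ are
replaced by $\Theta\circ g$ and $\Theta\circ\gamma$. By Theorem~\ref{thm:HY}, the Cauchy problem
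\[ \partial_tu=\Theta(Au) \]
is therefore well-posed, with comparison, whenever $A$ is the pair of $\Gamma$-generators of any
monotone contraction semigroup. For the Laplacian, such equations go back to
Konishi~\cite{Konishi}.

\subsection{Large deviations}

Let $X$ be a compact metric space, let $P_n$ be Feller transition kernels of Markov chains with
time steps $h_n\to0$, and let $r_n\to\infty$. The operators
\[ I_nf:=\tfrac{1}{r_n}\log P_ne^{r_nf} \]
form a scheme of type zero. The method of Feng and Kurtz~\cite{FK} derives large deviations from
the convergence of such operators, which it obtains from a comparison principle for a pair of limit
operators. Corollary~\ref{cor:scheme} and Theorem~\ref{thm:visc} provide a converse. Whenever the
scheme converges to a strongly continuous semigroup, the parabolic comparison principle holds for
the full pair $A_\infty$.

\end{document}
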